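\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cR}{\mathcal R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cW}{\mathcal W}
\newcommand{\cF}{\mathcal F}
\newcommand{\rv}{\operatorname{rv}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\htop}{h_{\rm top}}
\newcommand{\eps}{\varepsilon}

\title[Rotation sets and boundary entropy]{Rotation sets and boundary entropy of Lipschitz potentials on shift spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We ask which rotation sets, and which boundary values of the localized entropy function, occur for Lipschitz and H\"older potentials on a transitive subshift of finite type. We show that every planar convex body is the rotation set of a H\"older potential. The entropy on its boundary can be prescribed subject only to the necessary conditions and a positive lower bound. For Lipschitz potentials and positively curved $C^2$ bodies in $\bR^m$ we find the optimal lower bound. For every standard metric there is a planar Lipschitz potential whose entropy function has a prescribed meagre $F_\sigma$ subset of the boundary as its set of discontinuities. Finally, for $m\ge4$ some convex body in $\bR^m$ is not the rotation set of any H\"older potential.
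\end{abstract}
\keywords{Rotation set, localized entropy, entropy spectrum, ergodic optimization, discontinuity}
\subjclass[2020]{37A35, 37B10, 37D35, 52A10}
\maketitle

\section{Introduction}
Let $f:X\to X$ be a one-sided transitive subshift of finite type with topological entropy $\htop>0$. Given a continuous potential $\Phi:X\to\bR^m$ and an invariant probability measure $\mu$, write $\rv(\mu)=\int\Phi\,d\mu$. These vectors form the \emph{rotation set} $\cR(\Phi)$, which is compact and convex. The \emph{localized entropy function} is
\[
\cH(w)=\max\{h_\mu(f):\rv(\mu)=w\},\qquad w\in\cR(\Phi).
\]
It is concave and upper semi-continuous. Hence it is continuous on the interior of $\cR(\Phi)$, and everywhere if $\cR(\Phi)$ is a polytope \cite{GKR}. Wolf \cite{Wo} showed that continuity can fail. He found a Lipschitz potential on the full $3$-shift whose rotation set is an infinite polygon and whose entropy function jumps at the one non-isolated vertex. Javornik, Winter and Wolf \cite{JWW} carried this example over to the Lyapunov exponents of a horseshoe.

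For merely continuous potentials the picture is now complete. Kucherenko and Wolf \cite{KW} proved that every compact convex set is a rotation set. Recently Hou, Lin and Tian \cite{HLT} proved, for two-sided shifts, that every non-negative upper semi-continuous concave function which attains the maximum $\htop$ at a single point is an entropy function. Their potentials come from an affine selection theorem, which gives no modulus of continuity. H\"older potentials are more rigid: $\cH$ is then analytic in the interior \cite{BSS,KW}, so it is the boundary values that one can hope to prescribe. Bochi \cite[Section 2]{Bi} raises the question of the shapes of rotation sets in a given regularity class. The standard example, the fish \cite{Bo}, has a dense set of corners, and we know of no earlier H\"older potential whose rotation set is a disc.

We use the usual metrics $d_\theta$, $0<\theta<1$, and put
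\[
\lambda=\log(1/\theta).
\]
A potential is H\"older precisely when it is $d_\theta$-Lipschitz for some $\theta$. A \emph{convex body} is a compact convex set $K$ with non-empty interior. We call $g:\partial K\to[0,\htop)$ \emph{admissible} if it is upper semi-continuous and concave on every segment contained in $\partial K$. We say that $\Phi$ \emph{realizes} $(K,g)$ if $\cR(\Phi)=K$ and $\cH=g$ on $\partial K$. Only admissible functions can be realized by H\"older potentials (see Section \ref{sec:shift}). Our main result goes in the converse direction.

\begin{thmx}\label{A}
Let $K\subset\bR^m$ be a convex body and let $g$ be admissible. Then $(K,g)$ is realized by a $d_\theta$-Lipschitz potential in each of the following cases:
\begin{enumerate}
\item[(i)] $m=2$, $K$ is arbitrary, and $\inf g>\lambda$;
\item[(ii)] $m=2$, $\partial K$ is $C^{1,\beta}$ with $0<\beta\le1$, and $\inf g>\lambda/(1+\beta)$;
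\item[(iii)] $m\ge2$, $\partial K$ is $C^2$ with positive curvature, and $\inf g>(m-1)\lambda/2$.
\end{enumerate}
In particular, for every planar convex body $K$ and every admissible $g$ with $\inf g>0$, the pair $(K,g)$ is realized by a H\"older potential.
\end{thmx}

For a suitable body no lower bound on $g$ is needed, whatever the metric.

\begin{thmx}\label{B}
There is a strictly convex body $K_0\subset\bR^2$ with the following property. For every $X$, every $\theta$ and every admissible $g$, the pair $(K_0,g)$ is realized by a $d_\theta$-Lipschitz potential.
\end{thmx}

\begin{cor}
For every $X$ and $\theta$, the discontinuity sets of the entropy functions of $d_\theta$-Lipschitz potentials with rotation set $K_0$ are exactly the meagre $F_\sigma$ subsets of $\partial K_0$. The same holds for H\"older potentials and the Euclidean ball in $\bR^m$, $m\geq 2$.
\end{cor}

Thus the single discontinuity of \cite{Wo} can be replaced by a dense set, or by a set of full length in the boundary. One would like to remove from Theorem \ref{A} both the lower bound on $g$ and the restriction on the dimension in (i). Neither can be removed.

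\begin{thmx}\label{C}
\begin{enumerate}
\item[(i)] For every $m\ge2$ there is a convex body $K\subset\bR^m$ with $C^2$ boundary of positive curvature such that, for every $X$ and $\theta$, every $d_\theta$-Lipschitz potential with rotation set $K$ satisfies $\cH\ge(m-1)\lambda/2$ on all of $\partial K$.
\item[(ii)] The convex hull of $\{(s,s^2,s^3,s^4):0\le s\le1\}$ is not the rotation set of a H\"older potential on any $X$. Neither is its product with a cube of any dimension.
\end{enumerate}
\end{thmx}

So the constant in Theorem \ref{A}(iii) is optimal, as is the one in (ii) for $\beta=1$. Since $\htop/\lambda$ is the Hausdorff dimension of $(X,d_\theta)$, we also obtain a dichotomy: all positively curved $C^2$ bodies in $\bR^m$ are rotation sets of Lipschitz potentials on $X$ if and only if $\dim_H X>(m-1)/2$.

Some questions remain open. The best constant in Theorem \ref{A}(i) lies between $\lambda/2$ and $\lambda$, and we do not determine it. We do not decide whether every convex body in $\bR^3$ is a H\"older rotation set. Nor do we decide whether particular pairs below the threshold, such as the disc with $g=0$, are realized.

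Several ingredients come from earlier work. Kucherenko and Quas \cite{KQ} prescribed entropy by multiplying a family of Sturmian shifts with beta-shifts and letting a continuous potential drop off away from the product. We use the same device in Section \ref{sec:model}. The body $K_0$ is modelled on the fish. The proof of Theorem \ref{C}(i) is a counting argument based on the usual lower bound for the metric entropy of convex bodies \cite{Br}.

We close the introduction with the idea behind Theorem \ref{A}, for the parabola $\gamma(t)=(t,-t^2)$. Write the digits of $t$ alternately to the right and to the left of a marked position. Digits of sizes $a$ and $b$ interact in $\gamma(t)$ only through the product $ab$. So $\gamma(t)$ is a sum of terms that are exponentially small in the length of the window on which they depend, as a Lipschitz potential requires. The coarse digits are written often and the fine digits rarely. A Lipschitz penalty is too weak to force distant copies of the digits to agree. However, a little shared information forces two copies to be either equal or far apart, and in the second case the concavity of the curve compensates for the error. On the curve in Theorem \ref{C}(ii) any two points span an edge, and there is no such compensation.

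Section \ref{sec:shift} fixes notation. Section \ref{sec:model} reduces the realization problem to the construction of a model on an auxiliary subshift. Sections \ref{sec:main} and \ref{sec:sturm} construct the models for Theorems \ref{A} and \ref{B}, and Section \ref{sec:obs} proves Theorem \ref{C}.

\section{Shift maps}\label{sec:shift}
Sequences are indexed by $0,1,2,\dots$, and $d(x,y)=d_\theta(x,y)=\theta^{\min\{k:\,x_k\ne y_k\}}$. A subshift is a closed forward invariant subset of a full shift on a finite alphabet. We denote every shift map by $f$, Birkhoff sums by $S_n$, and the cylinder of a word $w$ by $[w]$. For a subshift $Y$ we have $d(x,Y)\le\theta^N$ if and only if $x_0\cdots x_{N-1}$ is a word of $Y$. Higher block codes are bi-Lipschitz, so we may take $X$ to be the set of infinite edge paths in a strongly connected graph. We refer to \cite{Wa} for entropy theory. The letter $C$ denotes constants that may change from line to line.

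Let $\|\cdot\|_{\rm Lip}$ be the sum of the supremum norm and the Lipschitz constant. We need the Ma\~n\'e lemma, see \cite{CLT} and \cite[Section 1]{Bi}.

\begin{lemma}\label{mane}
There is $C=C(X,\theta)$ with the following property. If $\phi:X\to\bR$ is Lipschitz and $b=\max_\mu\int\phi\,d\mu$, then $\phi\le b+u\circ f-u$ for some $u$ with $\|u\|_{\rm Lip}\le C\|\phi\|_{\rm Lip}$. Equality holds on the support of every maximizing measure.
\end{lemma}

One can take $u(x)=\sup\{S_k(\phi-b)(y):k\ge0,\ f^ky=x\}$. Closing orbit segments into periodic orbits bounds $u$, and comparing preimages along the same paths bounds its Lipschitz constant.

The lemma shows that $\cH<\htop$ on the boundary when $\Phi$ is H\"older and $\cR(\Phi)$ is a convex body. Otherwise the measure of maximal entropy would maximize $v\cdot\Phi$ for some $v\neq0$. As it has full support, $v\cdot\Phi$ would be cohomologous to a constant, and $\cR(\Phi)$ would lie in a hyperplane. Thus admissibility is necessary.

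The next lemma is the standard marker construction.

\begin{lemma}\label{code}
For every $\eta>0$ there are arbitrarily large $q$ and sets $\cW$ of at least $e^{q(\htop-\eta)}$ words of length $q$ with two properties. All infinite concatenations of words of $\cW$ lie in $X$. In such a concatenation, any $2q$ consecutive symbols determine their position modulo $q$.
\end{lemma}
\begin{proof}
Fix closed paths $u,w$ at one vertex such that $w$ does not occur in $uuu\cdots$. Choose $N$ such that there are at least $e^{(N+|w|)(\htop-\eta/2)}$ closed paths of length $N$ at this vertex, and $k$ with $k|u|>N+2|w|$. For large $s$, let $\cW$ consist of the words $u^kwc_1w\cdots c_sw$, where the $c_i$ are such paths. In a concatenation, the gaps between successive starting points of $w$ are at most $N+|w|$, except for one longer gap in each period. This gap ends at the first occurrence of $w$ in $u^kw$, and so it reveals the position.
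\end{proof}

Finally, the beta-shifts $\Sigma_b$, $b>1$, increase with $b$ and have entropy $\log b$ (see \cite{KQ,Wa}). For $s\ge0$ put $Z_s=\bigcap_{b>e^s}\Sigma_b$. This subshift has entropy $s$ and uses at most $e^s+1$ symbols. Moreover, $Z_s=\bigcap_{s'>s}Z_{s'}$.

\section{From models to potentials}\label{sec:model}
Let $K\subset\bR^m$ be a convex body, $Y$ a subshift and $\Psi:Y\to\bR^m$ a Lipschitz map. We call $(Y,\Psi)$ \emph{stable} if there is $C$ such that, for all $n\geq1$ and all $y^0,\dots,y^{n-1}\in Y$,
\begin{equation}\label{stable}
\dist\Big(\sum_{i<n}\Psi(y^i),\,nK\Big)\le C\Big(1+\sum_{i<n-1}d(fy^i,y^{i+1})\Big).
\end{equation}
Since $K$ is convex, $nK+n'K=(n+n')K$. We may therefore estimate such sums piece by piece.

\begin{lemma}\label{crit}
\begin{enumerate}
\item[(i)] The pair $(Y,\Psi)$ is stable if $\Psi$ extends to a Lipschitz map on the ambient full shift such that, for all $x$ and $n$,
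\begin{equation}\label{stable2}
\dist(S_n\Psi(x),nK)\le C\Big(1+\sum_{i<n}d(f^ix,Y)\Big).
\end{equation}
\item[(ii)] A finite union of stable pairs on disjoint alphabets is stable.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Define $x$ by $x_i=y^i_0$ for $i<n-1$ and $f^{n-1}x=y^{n-1}$. Then
\[
d(f^ix,y^i)\le\theta\big(d(f^{i+1}x,y^{i+1})+d(fy^i,y^{i+1})\big).
\]
Hence $\sum d(f^ix,y^i)\le(1-\theta)^{-1}\sum d(fy^i,y^{i+1})$, and \eqref{stable} follows from \eqref{stable2}.

(ii) Cut the sequence $(y^i)$ wherever the alphabet changes. At each cut $d(fy^i,y^{i+1})=1$.
\end{proof}

\begin{proposition}\label{ext}
Let $Y\subset X$ and let $(Y,\Psi)$ be stable. Then $\Psi$ has a Lipschitz extension $\Phi$ to $X$ such that $\cR(\Phi)\subset K$ and every $\mu$ with $\rv(\mu)\in\partial K$ is supported on $Y$.
\end{proposition}
\begin{proof}
After a translation, $K$ contains the ball of some radius $r>0$ about $0$. Let $h_K$ be the support function of $K$. Choose a point of $Y$ in each cylinder that meets $Y$. For $x\notin Y$ let $\pi(x)$ be the point chosen in the smallest such cylinder containing $x$, and let $\pi$ be the identity on $Y$. Then $\pi:X\to Y$ is $1$-Lipschitz and $d(x,\pi x)=d(x,Y)$. With $C$ from \eqref{stable}, choose $A>0$ and an integer $M$ such that $C/M+2C/(\theta A)\le r/2$. Define
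\[
\rho(x)=\max_{0\le k<M}\min\{1,A\,d(f^kx,Y)\},\qquad \Phi=(1-\rho)\,\Psi\circ\pi .
\]

Fix $x$, $n$ and a unit vector $v$. Put $\rho_i=\rho(f^ix)$, $y^i=\pi(f^ix)$ and $\psi_i=v\cdot\Psi(y^i)-h_K(v)$. For $0<t<1$ let $I_t=\{0\le i<n:\rho_i<t\}$. If $\rho_{i-1}<t\le\rho_i$, then $\rho_i,\dots,\rho_{i+M-1}\ge t$. Hence $I_t$ consists of at most $1+(n-|I_t|)/M$ maximal intervals. If $i,i+1\in I_t$, then $d(fy^i,y^{i+1})\le(\rho_i+\rho_{i+1})/(\theta A)$. Applying \eqref{stable} to each interval gives
\[
\sum_{i\in I_t}\psi_i\le C\Big(1+\frac{n-|I_t|}{M}\Big)+\frac{2C}{\theta A}\sum_{i<n}\rho_i .
\]
Integration over $t$ yields $\sum(1-\rho_i)\psi_i\le C+\frac r2\sum\rho_i$. Since $h_K(v)\ge r$,
\[
v\cdot S_n\Phi(x)-nh_K(v)=\sum_{i<n}(1-\rho_i)\psi_i-h_K(v)\sum_{i<n}\rho_i\le C-\frac r2\sum_{i<n}\rho_i .
\]
Thus $v\cdot\rv(\mu)\le h_K(v)-\frac r2\int\rho\,d\mu$ for every invariant $\mu$. Both assertions follow, because $\rho>0$ off $Y$.
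\end{proof}

A \emph{model} for $K$ with entropy $h_0$ is a stable pair $(Y,\Psi)$ together with a continuous surjection $p:Y\to\partial K$ such that $p\circ f=p$ and, for every $w\in\partial K$:
\begin{itemize}
\item the subshift $p^{-1}(w)$ has topological entropy $h_0$;
\item every invariant measure $\mu$ on $p^{-1}(w)$ satisfies $\int\Psi\,d\mu=w$.
\end{itemize}

\begin{proposition}\label{red}
Let $g$ be admissible and let $q,\cW$ be as in Lemma \ref{code}. Suppose that, for the metric $d_{\theta^q}$, the body $K$ has a model on $a$ symbols with entropy $h_0$, where
\begin{equation}\label{fit}
h_0\le q\inf g\qquad\text{and}\qquad a\,\big(e^{q\max g-h_0}+1\big)\le|\cW| .
\end{equation}
Then $(K,g)$ is realized by a $d_\theta$-Lipschitz potential on $X$.
\end{proposition}
\begin{proof}
Let
\[
Y'=\{(y,\zeta):y\in Y,\ \zeta\in Z_{qg(p(y))-h_0}\}.
\]
This set is invariant, and it is closed because $g$ is upper semi-continuous. Regard $\Psi$ and $p$ as functions on $Y'$. Then $(Y',\Psi)$ is stable, and the fibre of $p$ over $w$ has entropy $qg(w)$.

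By \eqref{fit} we can replace the symbols of $Y'$ by distinct words of $\cW$. This defines a map $\iota:Y'\to X$. The subshift $Y''=\bigcup_{k=0}^{q-1}f^k\iota(Y')$ is a disjoint union, by Lemma \ref{code}. Let $\Pi:Y''\to Y'$ decode a point, starting from its first complete word of $\cW$. Then $\Pi$ is Lipschitz from $d_\theta$ to $d_{\theta^q}$, and $\Pi\circ f^q=f\circ\Pi$. For $x^0,x^1,\dots\in Y''$ we have
\[
d_{\theta^q}(f\Pi x^i,\Pi x^{i+q})\le C\,d_\theta(f^qx^i,x^{i+q})\le C\sum_{k<q}d_\theta(fx^{i+k},x^{i+k+1}).
\]
Treating each residue class of $i$ modulo $q$ separately, we see that $(Y'',\Psi\circ\Pi)$ is stable. Let $\Phi$ be the extension given by Proposition \ref{ext}.

The invariant measures on $Y''$ are the measures $\mu=\frac1q\sum_{k<q}(f^k\iota)_*\mu'$ with $\mu'$ invariant on $Y'$. They satisfy $\rv(\mu)=\int\Psi\,d\mu'$ and $h_\mu(f)=h_{\mu'}(f)/q$. Hence $\partial K\subset\cR(\Phi)$, so $\cR(\Phi)=K$, and $\cH\ge g$ on $\partial K$. Moreover, every ergodic $\nu$ on $Y''$ satisfies $\rv(\nu)\in\partial K$ and $h_\nu(f)\le g(\rv(\nu))$.

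Now let $\rv(\mu)=w\in\partial K$. Then $\mu$ is supported on $Y''$. The rotation vectors of almost all its ergodic components lie in the intersection of $K$ with a supporting hyperplane at $w$. On this set $g$ is concave and upper semi-continuous. The ergodic decomposition of entropy and Jensen's inequality give $h_\mu(f)\le g(w)$.
\end{proof}

\section{Construction of the main example}\label{sec:main}
Let $K$ be as in Theorem \ref{A}. Put $\beta=0$ in case (i) and $\beta=1$ in case (iii). There are finitely many, say $n_K$, \emph{charts}
\[
\gamma:[0,2]^{m-1}\to\partial K,\qquad\gamma(t)=w_0+t_1e_1+\dots+t_{m-1}e_{m-1}+F(t)e_m,
\]
such that the sets $\gamma([0,1]^{m-1})$ cover $\partial K$. Here $e_1,\dots,e_m$ is a basis depending on the chart, and $F$ is concave and Lipschitz. If $\beta>0$, the derivative of $F$ is $\beta$-H\"older. In case (iii) the Hessian of $F$ is uniformly negative definite. In all cases
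\begin{equation}\label{mixed}
|\gamma(t+a+b)-\gamma(t+a)-\gamma(t+b)+\gamma(t)|\le C(|a||b|)^{(1+\beta)/2},
\end{equation}
since for $|b|\le|a|$ the left side is at most $C|b||a|^\beta$. We fix one chart until the proof of Proposition \ref{model}.

The following lemma contains all the geometry that we need.

\begin{lemma}\label{colour}
Let $M\ge2$ and $R\ge1$ be integers, let $0<\delta\le1/M$, and put $\Lambda=\delta\bZ^{m-1}\cap[0,1)^{m-1}$. One can colour $\Lambda$ with at most $CM^{m-1}R$ colours so that the following holds. For $b_1,\dots,b_M\in\Lambda$ and $c\in b_1+[0,\delta]^{m-1}$, the point
\[
A=\frac1M\sum_{i=1}^M\gamma(b_i)+\gamma(c)-\gamma(b_1)
\]
satisfies
\begin{enumerate}
\item[(a)] $\dist(A,K)\le CM\delta^{1+\beta}$;
\item[(b)] $\dist(A,K)\le C2^{-R}$ if all the $b_i$ have the same colour.
\end{enumerate}
The constant $C$ depends only on the chart.
\end{lemma}
\begin{proof}
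Put $b=b_1$, $t=b+M(c-b)\in[0,2]^{m-1}$ and $P=\gamma(b)+M(\gamma(c)-\gamma(b))$. Then $A=\frac1M(P+\gamma(b_2)+\dots+\gamma(b_M))$ and $P=\gamma(t)+Ee_m$, where
\[
E=M(F(c)-F(b))-(F(t)-F(b)).
\]
Concavity gives $E\ge0$, and the regularity of $F$ gives $E\le C(M\delta)^{1+\beta}$. Replacing $P$ by $\gamma(t)$ moves $A$ into $K$. Hence $\dist(A,K)\le CE/M$, which proves (a).

If all the $b_i$ are equal, then $A=\gamma(c)\in K$. For (b) we may therefore assume that $b'=b_2\neq b$. Suppose that
\begin{equation}\label{gap}
G:=F\Big(\frac{t+b'}2\Big)-\frac{F(t)+F(b')}2\ge\frac E2 .
\end{equation}
Then the midpoint of $P$ and $\gamma(b')$ lies on the segment from $\frac12(\gamma(t)+\gamma(b'))$ to $\gamma(\frac{t+b'}2)$. So it lies in $K$, and hence $A\in K$.

In case (iii), colour $b$ by the residue of $b/\delta$ modulo $BM$, where $B$ is a large integer. Then $|t-b'|\ge(B-1)M\delta$. Since $G$ is at least a constant multiple of $|t-b'|^2$ and $E\le C(M\delta)^2$, inequality \eqref{gap} holds if $B$ is large enough.

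Now let $m=2$. Let $\tau=-F''$, a finite measure on $(0,2)$ of mass less than $\tau_*$, say. Put $\tau_b=\tau((b,b+M\delta))$. Then $E\le M\delta\tau_b$. The colour of $b$ has three entries:
\begin{itemize}
\item the residue of $b/\delta$ modulo $3M$;
\item the integer $\min\{R,\lfloor\log_2(\tau_*/\tau_b)\rfloor\}$, read as $R$ if $\tau_b=0$;
\item the parity of the rank of $b$ among the points of $\Lambda$ with the same first two entries, listed in increasing order.
\end{itemize}
If the second entry of $b$ is $R$, then $E/M\le\tau_*2^{-R}$ and (b) follows. Otherwise, by the third entry, some $b''$ strictly between $b$ and $b'$ has the same first two entries. Then $\tau_{b''}\ge\tau_b/2$. The interval $(b'',b''+M\delta)$ lies between $t$ and $b'$, at distance at least $2M\delta$ from both. Integrating over the interval between $t$ and $b'$, we get
\[
G=\frac12\int\min\{|s-t|,|s-b'|\}\,d\tau(s)\ge M\delta\,\tau_{b''}\ge\frac E2 . \qedhere
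\]
\end{proof}

Fix $\vartheta,\eps\in(0,1)$ and an integer $D\ge2$ such that
\begin{equation}\label{kappa}
D^{-\kappa}<\vartheta,\qquad\text{where }\kappa=(1-\eps)(1+\beta).
\end{equation}
The model will be built for the metric $d=d_\vartheta$. Let $L_0$ be a large power of $81$, and put
\[
L_{j+1}=L_j^4,\qquad R_j=L_j^{3/4},\qquad Q_j=L_j^{1/2},\qquad M_j=L_{j+1}/L_j .
\]
All these numbers are powers of $3$. We require $6\sum_jL_j^{-1/4}\le\eps$.

Call an integer $r\ne0$ \emph{available} if $|r-kL_j|>R_j$ for all $j\ge0$ and all integers $k\ne0$. List the available integers as $r_1,r_2,\dots$ in order of absolute value, the positive one first. At most $\sum_j(2R_j+1)\cdot2r/L_j\le\eps r$ integers in $[1,r]$ are not available. Hence, with $k_j=\#\{k:|r_k|\le R_j\}$,
\begin{equation}\label{index}
k\ge2(1-\eps)|r_k|-1,\qquad 2(1-\eps)R_j\le k_j\le2R_j .
\end{equation}
Let $\mathcal D=\{0,\dots,D-1\}^{m-1}$. For a sequence $\omega=(\omega_k)_{k\ge1}$ in $\mathcal D$ put
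\[
a(\omega)=\sum_{k\ge1}\omega_kD^{-k},\qquad a_j(\omega)=\sum_{k\le k_j}\omega_kD^{-k}.
\]
Let $\delta_j=D^{-k_j}$. For large $L_0$ we have $M_j\delta_j\le1$ for all $j$. Let $\chi_j$ be the colouring of Lemma \ref{colour} for $(\delta,M,R)=(\delta_j,M_j,R_{j+1})$.

\begin{example}\label{ex1}
We use the alphabet $\mathcal D\times\{0,1\}\times\{0,1\}$. The three components of a symbol are called its \emph{digit}, \emph{marker} and \emph{message bit}. Given a $3$-adic integer $z$, call $c\in\bZ$ a \emph{$j$-centre} if $z+c\equiv0\pmod{L_j}$. Let $Y(\omega,z)$ be the set of sequences that obey the following rules at all positions $\ge0$.
\begin{enumerate}
\item[(Y1)] If $c$ is a $j$-centre and $|r_k|\le R_j$, the digit at $c+r_k$ is $\omega_k$.
\item[(Y2)] The marker is $1$ exactly at the $1$-centres.
\item[(Y3)] Let $j\ge1$ and $z+n\equiv0\pmod{Q_j}$. The interval $[n,n+Q_j)$ contains $L_{j-1}/3$ positions $i$ with $z+i\equiv L_{j-1}\pmod{3L_{j-1}}$. The message bits at these positions spell, in a fixed binary code, the triple
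\[
\big(z+n\bmod L_{j+1},\ \ a_{j-1}(\omega),\ \ \chi_j(a_j(\omega))\big).
\]
\end{enumerate}
All other digits and message bits are arbitrary. Put $Y(\omega)=\bigcup_zY(\omega,z)$ and $Y=\bigcup_\omega Y(\omega)$.
\end{example}

These rules are consistent. The triple in (Y3) needs at most $CR_{j-1}$ bits, with $C$ independent of $j$ and $L_0$, so it fits if $L_0$ is large. Different $j$ use different positions in (Y3). For (Y1), suppose $c+r_k=c'+r_{k'}$, where $c\neq c'$ are $j$-centres and $|r_k|\le R_j$. Then $r_{k'}$ is within $R_j$ of a non-zero multiple of $L_j$, which is impossible. Two prescriptions of (Y1) at one position would give this situation, with $j$ the smaller of their two indices.

Each rule is a closed condition on $\omega$, $z$ and the sequence, and $f$ maps $Y(\omega,z)$ into $Y(\omega,z+1)$. Hence $Y$ and all $Y(\omega)$ are subshifts.

Put $N_{-1}=N_0=N_1=L_1$ and $N_j=2Q_j$ for $j\ge2$. The markers give $z\bmod L_1$. Since $3L_{j-1}$ and $Q_j$ divide $L_j$, knowing $z\bmod L_j$ allows us to locate and read the $j$-th message. By induction we get the following decoding property.
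\begin{enumerate}
\item[(D)] The first $N_j$ symbols of a point of $Y(\omega,z)$ determine $z\bmod L_{j+1}$. For $j\ge1$ they also determine $a_{j-1}(\omega)$ and $\chi_j(a_j(\omega))$.
\end{enumerate}
In particular, $\omega$ is a continuous invariant function on $Y$.

Next we define the potential on the whole full shift. For a sequence $x$, integers $l,r\ge0$ and a position $c\ge l$, let
\[
t_{l,r}(x,c)=\sum_{k:\,-l\le r_k\le r}(\text{digit of $x$ at }c+r_k)\,D^{-k},
\]
\[
\Delta_{l,r}(x,c)=\gamma(t_{l,r})-\gamma(t_{l-1,r})-\gamma(t_{l,r-1})+\gamma(t_{l-1,r-1}),
\]
where terms with an index $-1$ are omitted. By \eqref{index}, the digit at distance $r$ from $c$ contributes at most $CD^{-2(1-\eps)r}$. So \eqref{mixed}, or the Lipschitz property of $\gamma$ if $lr=0$, gives
\begin{equation}\label{Delta}
|\Delta_{l,r}|\le CD^{-\kappa(l+r)} .
\end{equation}
The \emph{level} of $(l,r)$ is the least $j=j(l,r)$ with $\max\{l,r\}\le R_j$. Let $\mathbf 1_{l,r}(x)=1$ if the first $N_{j-1}$ symbols of $x$ form a word of $Y$ according to which $l$ is a $j$-centre, and let $\mathbf 1_{l,r}(x)=0$ otherwise. Define
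\begin{equation}\label{Psi}
\Psi(x)=\sum_{l,r\ge0}L_{j(l,r)}\,\mathbf 1_{l,r}(x)\,\Delta_{l,r}(x,l).
\end{equation}

Suppose that $(l,r)$ has level $j\ge3$ and $s=l+r$. Then $s>R_{j-1}\ge N_{j-1}$ and $L_j\le s^6$, and the corresponding term depends only on $x_0,\dots,x_s$. By \eqref{kappa} and \eqref{Delta}, the terms with $l+r=s$ have total size at most $C\vartheta^s$. Hence $\Psi$ is Lipschitz, and the terms of level greater than $J$ have total size at most $C\vartheta^{R_J}$.

We now compute sums of $\Psi$. Let $J\geq1$, and let $I$ be an interval of $L_J$ positions such that $x_i\cdots x_{i+N_{J-1}}$ is a word of $Y$ for every $i\in I$. Apply (D) at the positions of $I$. The decoded residue modulo $L_J$ increases by one at each step, and the other decoded data are constant. So the $j$-centres in $I$ are well defined for $j\le J$. Assume that the midpoint of $I$ is a $J$-centre. Then for each $j\le J$ the interval $I$ is tiled by the intervals of length $L_j$ whose midpoints are its $j$-centres. Since $R_j<L_j/2$, a $j$-centre $c$ lies in $I$ if and only if $c-l$ does, for any $0\le l\le R_j$. Write $t_j(c)=t_{R_j,R_j}(x,c)$ and $\gamma(t_{-1}(c))=0$. The sum of the $\Delta_{l,r}(x,c)$ of level $j$ telescopes to $\gamma(t_j(c))-\gamma(t_{j-1}(c))$. Therefore
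\begin{equation}\label{block}
\frac1{L_J}\sum_{i\in I}\Psi(f^ix)=\sum_{j=0}^J\frac{L_j}{L_J}\sum_{\substack{c\in I\\ j\text{-centre}}}\big(\gamma(t_j(c))-\gamma(t_{j-1}(c))\big)+O(\vartheta^{R_J}).
\end{equation}

\begin{proposition}\label{stab}
The pair $(Y,\Psi)$ is stable.
\end{proposition}
\begin{proof}
We verify \eqref{stable2}. Fix $x$ and $n$, and put $\Sigma=\sum_{i<n}d(f^ix,Y)$. For $j\ge2$ define
\[
\begin{aligned}
W_{2j}&=2Q_j+1,& T_{2j}&=L_{j+1},& \eta_{2j}&=M_jD^{-2\kappa R_j}+\vartheta^{R_{j+1}},\\
W_{2j+1}&=2R_j+1,& T_{2j+1}&=L_{j+1},& \eta_{2j+1}&=2^{-R_{j+1}}+\vartheta^{R_{j+1}},
\end{aligned}
\]
and let $\eta_3=1$. The sequence $(W_k)_{k\geq4}$ is increasing. Call a position $i\in[0,n)$ \emph{$k$-good} if $d(f^ix,Y)\le\vartheta^{W_k}$. For $k\in\{2j,2j+1\}$, a \emph{$k$-block} is an interval of $T_k$ positions, all $k$-good, whose midpoint is a $(j+1)$-centre.

\smallskip\noindent
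\emph{Claim 1. The average of $\Psi(f^ix)$ over a $k$-block $I$ is within $C\eta_k$ of $K$.}

Let $k\in\{2j,2j+1\}$. The values of $a_{j-1}$ and $\chi_j(a_j)$ decoded by (D) are constant along $I$. Let $c\in I$ be an $i$-centre with $i\le j-1$. The word of length $W_k$ starting at $c-R_i\in I$ begins a point of some $Y(\omega)$, and it covers $[c-R_i,c+R_i]$. By (Y1), $t_i(c)=a_i(\omega)$. This is a truncation of the decoded value of $a_{j-1}$, so it does not depend on $c$. If $k=2j+1$, the same argument applies to $j$-centres and shows that all the points $t_j(c)$ have the decoded colour.

Let $c_0$ be the midpoint of $I$. Formula \eqref{block} with $J=j+1$ now telescopes to
\[
\frac1{M_j}\sum_{\substack{c\in I\\ j\text{-centre}}}\gamma(t_j(c))+\gamma(t_{j+1}(c_0))-\gamma(t_j(c_0))+O(\vartheta^{R_{j+1}}).
\]
Here $t_{j+1}(c_0)\in t_j(c_0)+[0,\delta_j]^{m-1}$, and $\delta_j^{1+\beta}\le D^{-2\kappa R_j}$ by \eqref{index}. Lemma \ref{colour}(a) for $k=2j$, and Lemma \ref{colour}(b) for $k=2j+1$, prove the claim.

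\smallskip\noindent
\emph{Claim 2. At most $(2T_k+1)(2+\vartheta^{-W_k}\Sigma)$ positions of $[0,n)$ lie in no $k$-block.}

At most $\vartheta^{-W_k}\Sigma$ positions of $[0,n)$ fail to be $k$-good. A position at distance greater than $T_k$ from all of them, and from $-1$ and $n$, lies in a $k$-block. This proves the claim.

\smallskip
Suppose that a $k$-block and a $k'$-block share a position $i$, where $k\le k'$. Both are determined by the residue decoded at $i$, so the first is contained in the second. Define the \emph{rank} of a position as the largest $k$ such that it lies in a $k$-block, and as $3$ if there is none. For $k\ge4$ the positions of rank $k$ form a disjoint union of $k$-blocks. Positions of rank $k$ lie in no $(k+1)$-block. Since $\Psi$ is bounded, the two claims give
\[
\dist(S_n\Psi(x),nK)\le C\sum_{k\ge3}\eta_k\,T_{k+1}\,\vartheta^{-W_{k+1}}\,(1+\Sigma).
\]
It remains to see that the series converges. For $k=2j$ its term is at most a fixed power of $R_j$ times
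\[
C\big((D^{-\kappa}/\vartheta)^{2R_j}+\vartheta^{R_{j+1}-2R_j}\big),
\]
which is summable by \eqref{kappa}. For $k=2j+1$ its term is at most a fixed power of $R_{j+1}$ times
\[
C\big(2^{-R_{j+1}}+\vartheta^{R_{j+1}}\big)\vartheta^{-2Q_{j+1}},
\]
which is summable because $Q_{j+1}=o(R_{j+1})$.
\end{proof}

\begin{proposition}\label{model}
Under condition \eqref{kappa}, the body $K$ has a model for $d_\vartheta$ on $4n_KD^{m-1}$ symbols whose entropy satisfies
\[
(1-\eps)(m-1)\log D\le h_0\le(m-1)\log D+\log2 .
\]
\end{proposition}
\begin{proof}
For $x\in Y(\omega)$, the right side of \eqref{block} equals $\gamma(a_J(\omega))+O(\vartheta^{R_J})$. Letting $J\to\infty$, we see that the Birkhoff averages of $\Psi$ converge on $Y(\omega)$ to $\gamma(a(\omega))$.

Let $\alpha$ be the Haar measure of the set of $z$ for which (Y1) prescribes the digit at position $0$. Define $\alpha'$ in the same way for (Y3) and the message bit. These numbers depend neither on $\omega$ nor on the chart, and $\alpha\le\sum_j(2R_j+1)/L_j\le\eps$. We claim that $Y(\omega)$ has entropy
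\[
h_0=(1-\alpha)(m-1)\log D+(1-\alpha')\log2 .
\]
The logarithm of the number of initial $n$-words of $Y(\omega,z)$ has mean $nh_0$ over $z$. This gives the lower bound. For the upper bound, keep (Y1) and (Y3) only for $j\le J$. The resulting larger subshift is a union of finitely many periodic patterns of prescribed and free symbols, and its entropy tends to $h_0$ as $J\to\infty$.

Carry out the construction for every chart, with the same $L_0$ and on disjoint alphabets, and take the union. It is stable by Proposition \ref{stab} and Lemma \ref{crit}(ii). Define $p=\gamma(a(\omega))$ on $Y(\omega)$. Then $p$ is continuous, invariant and onto $\partial K$. Each fibre is a finite union of sets $Y(\omega)$, so we have a model.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Choose $h_1$ with $(m-1)\lambda/(1+\beta)<h_1<\inf g$. Since $g$ attains its maximum, $\max g<\htop$. So we can choose $\eps,\eta>0$ with
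\[
(1-\eps)(1+\beta)h_1>(m-1)\lambda,\qquad\max g+\eps h_1<\htop-\eta .
\]
Take $q$ and $\cW$ from Lemma \ref{code}. Put $\vartheta=\theta^q$ and $D=\lceil e^{qh_1/(m-1)}\rceil$. Then \eqref{kappa} holds. The model of Proposition \ref{model}, on $a=4n_KD^{m-1}$ symbols, has $h_0\le qh_1+C$. For large $q$ this is at most $q\inf g$, and then
\[
a\,\big(e^{q\max g-h_0}+1\big)\le Ce^{q(\max g+\eps h_1)},
\]
with $C$ independent of $q$. Thus \eqref{fit} holds for large $q$, and Proposition \ref{red} applies. For the last assertion of the theorem, choose $\theta$ so close to $1$ that $\lambda<\inf g$.
\end{proof}

\section{An example for all metrics}\label{sec:sturm}
A binary sequence is \emph{balanced} if the numbers of ones in any two of its subwords of equal length differ by at most one. Write $\bar x_n=(x_0+\dots+x_{n-1})/n$. We use the following facts from \cite[Chapter 2]{Lo}. The balanced sequences form a subshift $\mathcal B$ of zero entropy. Each $x\in\mathcal B$ has a slope $\alpha(x)$ with $|\bar x_n-\alpha(x)|\le1/n$ for all $n$. Every slope in $[0,1]$ occurs. In particular, $\alpha$ is continuous and invariant.

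\begin{example}
For a rational $r\in(0,1)$ with denominator $b(r)$, let $T_r(t)=\min\{t(1-r),\,r(1-t)\}$. Put
\[
F=\sum_re^{-b(r)^2}T_r,\qquad K_0=\{(t,y):0\le t\le1,\ |y|\le F(t)\}.
\]
The function $F$ is strictly concave and vanishes at $0$ and $1$. Hence $K_0$ is strictly convex. On the full $2$-shift define
\[
\Psi_\pm(x)=\Big(x_0,\ \pm\sum_re^{-b(r)^2}\,T_r(\bar x_{b(r)})\Big).
\]
These maps are Lipschitz for every metric $d_\vartheta$.
\end{example}

\begin{proof}[Proof of Theorem \ref{B}]
Fix $r$ and put $b=b(r)$. The mean of the numbers $\overline{(f^ix)}_b$, $i<n$, is within $b/n$ of $\bar x_n$. Since $T_r$ is non-negative, concave and $1$-Lipschitz, Jensen's inequality gives
\[
0\le\sum_{i<n}T_r\big(\overline{(f^ix)}_b\big)\le nT_r(\bar x_n)+b .
\]
Hence $\dist(S_n\Psi_\pm(x),nK_0)\le C$ for all $x$ and $n$. By Lemma \ref{crit}(i), both pairs $(\mathcal B,\Psi_\pm)$ are stable.

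If $x\in\mathcal B$, all the numbers $\overline{(f^ix)}_b$ lie in one interval $[k/b,(k+1)/b]$, and $T_r$ is affine there. So the Birkhoff averages of $\Psi_\pm$ at $x$ converge to $(\alpha(x),\pm F(\alpha(x)))$. Two disjoint copies of $\mathcal B$, one for each sign, therefore form a model for $K_0$ with $a=4$ and $h_0=0$, for every metric. Take $\eta<\htop-\max g$ in Lemma \ref{code}. Then \eqref{fit} holds for large $q$, and Proposition \ref{red} applies.
\end{proof}

\begin{proof}[Proof of the Corollary]
Let $K=\cR(\Phi)$ be a strictly convex body, let $g=\cH|_{\partial K}$, and let $w\in\partial K$. Suppose that $w_n\to w$ in $K$. Each $w_n$ lies on a chord parallel to a fixed supporting hyperplane at $w$, and by strict convexity the endpoints of these chords tend to $w$. If $g$ is continuous at $w$, concavity gives $\liminf\cH(w_n)\ge\cH(w)$. Thus $\cH$ and $g$ have the same points of discontinuity. As $g$ is upper semi-continuous, these form a meagre $F_\sigma$ subset of $\partial K$.

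Conversely, let $E=\bigcup_{n\ge1}E_n$ with each $E_n$ closed and nowhere dense in $\partial K$. Let $0<c<\htop/2$. The function $g=c+c\sum_n2^{-n}\mathbf 1_{E_n}$ is admissible. It takes its minimum exactly on the dense set $\partial K\setminus E$, so it is discontinuous exactly on $E$. Apply Theorem \ref{B} for $K_0$. For the ball, apply Theorem \ref{A}(iii) with $\theta$ close to $1$.
\end{proof}

\section{Obstructions}\label{sec:obs}

\begin{proof}[Proof of Theorem \ref{C}(i)]
We choose $K$ at random. For $k\ge1$ let $V_k$ be a maximal $2^{-k}$-separated subset of the unit sphere of $\bR^m$. Choose smooth functions $\varphi_{k,v}$, $v\in V_k$, on the sphere with $\varphi_{k,v}(v)=1$ and with $C^2$ norms at most $C4^k$, such that for fixed $k$ their supports are disjoint. Let $\xi_{k,v}\in\{0,1\}$ be independent fair bits, and put
\[
h=1+c\sum_{k\ge1}k^{-2}4^{-k}\sum_{v\in V_k}\xi_{k,v}\varphi_{k,v}.
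\]
For small $c>0$ this function is $C^2$-close to $1$. It is therefore the support function of a convex body $K$ with $C^2$ boundary of positive curvature \cite[Section 2.5]{Sch}.

Fix an open spherical cap $V$, positive integers $a$ and $B$, a number $\theta$, and $0<s<(m-1)\lambda/2$. Consider a list of at most $e^{sN}$ words of length $N$ on $a$ symbols, and a map $\Psi$ from the list to the vectors of $\theta^N\bZ^m$ of norm at most $B$. Allowing only the listed words defines a subshift, on which $\Psi$ is a potential. If this subshift is non-empty, we obtain the function $v\mapsto\max_\mu\int v\cdot\Psi\,d\mu$ on $V$. Let $\cF_N$ be the family of all functions obtained in this way. Then
\[
|\cF_N|\le\exp(CNe^{sN}).
\]

\smallskip\noindent
\emph{Claim. Almost surely there are infinitely many $N$ for which $h|_V$ is not uniformly within $B\theta^N$ of any member of $\cF_N$.}

Given a large $k$, let $N$ be minimal with $2B\theta^N<ck^{-2}4^{-k}$. Condition on all bits except the $\xi_{k,v}$ with $v\in V_k\cap V$. The number of remaining bits is at least $c'2^{(m-1)k}$ for some $c'>0$. Each member of $\cF_N$ is within $B\theta^N$ of $h|_V$ for at most one of their outcomes. On the other hand,
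\[
Ne^{sN}\le Ck\,(k^24^k)^{s/\lambda}=o\big(2^{(m-1)k}\big).
\]
So the probability that $h|_V$ can be approximated for this $N$ tends to $0$ as $k\to\infty$. This proves the claim.

\smallskip
Fix an outcome for which the claim holds for all $a$ and $B$, all rational $\theta$ and $s$, and all $V$ in a countable base of caps. Suppose that $\Phi$ is $d_\theta$-Lipschitz on some $X$, that $\cR(\Phi)=K$, and that $\cH(w)<(m-1)\lambda/2$ for some $w\in\partial K$. Increasing $\theta$ slightly, we may assume that it is rational. Choose $s'$ and a rational $s$ with $\cH(w)<s'<s<(m-1)\lambda/2$. By upper semi-continuity there is a cap $V$ in the base such that $\cH\le s'$ at all boundary points whose outer normal lies in $\overline V$.

Let $A$ be the closure of the union of the supports of all measures that maximize $v\cdot\Phi$ for some $v\in\overline V$. By Lemma \ref{mane}, a point $x$ of such a support satisfies
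\[
|v\cdot S_n\Phi(x)-nh(v)|\le C\quad\text{for all }n,
\]
with $C$ independent of $x$ and $v$. By compactness, every $x\in A$ satisfies this for some $v\in\overline V$. Hence every ergodic measure on $A$ is maximizing for some $v\in\overline V$, and has entropy at most $s'$. By the variational principle, $A$ has at most $e^{sN}$ words of length $N$ when $N$ is large.

These words define a subshift $A_N$ with $A\subset A_N\subset X$. So for $v\in V$, the number $h(v)$ is the maximum of $\int v\cdot\Phi\,d\mu$ over the invariant measures on $A_N$. Replace $\Phi$ on each cylinder of length $N$ by one of its values, rounded to $\theta^N\bZ^m$. This shows that, for a suitable $B$ and all large $N$, the function $h|_V$ is within $B\theta^N$ of a member of $\cF_N$. This contradicts the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}(ii)]
The statement about products follows from the first one by projection. Suppose that $\Phi=(\phi_1,\dots,\phi_4)$ is $d_\theta$-Lipschitz and that $\cR(\Phi)$ is the convex hull of the curve. By measurable selection, choose a Borel family of invariant measures $\mu_s$, $s\in[0,1]$, with $\rv(\mu_s)=(s,s^2,s^3,s^4)$. Let $X_s$ be the support of $\mu_s$.

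For a polynomial $P(z)=\sum_{i=0}^4p_iz^i$ put $\phi_P=p_0+\sum_{i\ge1}p_i\phi_i$. If $P\ge0$, then $\int\phi_P\,d\mu\ge0$ for all invariant $\mu$, and $\int\phi_P\,d\mu_s=P(s)$. Lemma \ref{mane}, applied to $-\phi_P$, gives $u_P$ such that
\begin{equation}\label{sub}
S_n\phi_P(x)\ge u_P(f^nx)-u_P(x),\quad\text{with equality if }x\in X_s\text{ and }P(s)=0 .
\end{equation}
All polynomials used below have uniformly bounded coefficients, so the norms $\|u_P\|_{\rm Lip}$ are uniformly bounded. No constant below depends on $n$.

Apply \eqref{sub} to $(z-s)^2$ and to $(z-s\pm n^{-1/2})^2$. Expanding the second square gives
\begin{equation}\label{sqrt}
|S_n\phi_1(x)-ns|\le C\sqrt n\qquad(x\in X_s).
\end{equation}
Let $s(x)=\lim\frac1nS_n\phi_1(x)$ where the limit exists, and let $\nu=\int_0^1\mu_s\,ds$. By \eqref{sqrt}, the invariant function $s(x)$ is uniformly distributed under $\nu$, and the set $X^*=\{x:x\in X_{s(x)}\}$ has full measure.

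Given $n$ and $N\le n$, call two points \emph{$N$-related} if they agree on $[0,N)$ and on $[n,n+N)$. For $x,x'\in X^*$ with $s(x)\neq s(x')$ put
\[
\sigma(x,x')=\frac{S_n\phi_1(x')-S_n\phi_1(x)}{s(x')-s(x)} .
\]

\smallskip\noindent
\emph{Claim 1. Let $x,x',x''\in X^*$ be $N$-related, and let their values of $s$ be at mutual distances at least $\rho>0$. Then}
\[
|\sigma(x,x')-\sigma(x,x'')|\le C(n\theta^N)^{1/2}\rho^{-3}.
\]

Let $s,t,r$ be the three values, and let $\ell(P)=S_n\phi_P(x')-S_n\phi_P(x)$. This is a linear functional with $\ell(1)=0$. For $P\ge0$, \eqref{sub} gives $\ell(P)\ge-C\theta^N$ if $P(s)=0$, and $\ell(P)\le C\theta^N$ if $P(t)=0$. Apply the first bound to $(z-s)^2(z-t-\tau)^2$, where $|\tau|\le1$, and the second to $(z-s)^2(z-t)^2$. Since $|\ell((z-s)^2)|\le Cn$, we get
\[
2\tau\,\ell\big((z-s)^2(z-t)\big)\le C\theta^N+Cn\tau^2 .
\]
Taking $\tau=\pm(\theta^N/n)^{1/2}$ yields $|\ell((z-s)^2(z-t))|\le C(n\theta^N)^{1/2}$. By symmetry the same bound holds for $(z-s)(z-t)^2$. The difference of these two polynomials is $(t-s)(z-s)(z-t)$. Hence
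\[
|\ell(z^2)-(s+t)\ell(z)|\le C(n\theta^N)^{1/2}\rho^{-1}.
\]
Add the corresponding relations for the pairs $(x,x')$, $(x',x'')$ and $(x'',x)$. The terms $\ell(z^2)$ cancel. If $a_s,a_t,a_r$ denote the values of $S_n\phi_1$ at the three points, the other terms sum to
\begin{multline*}
(s+t)(a_t-a_s)+(t+r)(a_r-a_t)+(r+s)(a_s-a_r)\\
=(t-s)(r-s)\big(\sigma(x,x'')-\sigma(x,x')\big).
\end{multline*}
This proves Claim 1.

\smallskip
Put $\eta=\lambda/50$ and $\rho_N=e^{-7\eta N}$. Call $x$ \emph{$N$-thin} if the values of $s$ at the points of $X^*$ that are $N$-related to $x$ can be covered by two closed intervals of length $2\rho_N$.

\smallskip\noindent
\emph{Claim 2. There is $N_0$ such that, for every $n>N_0$, some $x\in X^*$ is not $N$-thin for any $N\in[N_0,n]$.}

Let $J(x)$ be minus the logarithm of the conditional $\nu$-probability of $x_0$ given $x_1,x_2,\dots$. Then $e^{-S_NJ(x)}$ is the conditional probability of $x_0\cdots x_{N-1}$ given $x_N,x_{N+1},\dots$. So for every word $w$ of length $N$, every Borel set $B$ and every real $b$,
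\begin{equation}\label{cond}
\nu\big([w]\cap\{S_NJ\ge b\}\cap f^{-N}B\big)\le e^{-b}\nu(B).
\end{equation}
By the Shannon--McMillan--Breiman theorem for invariant measures that need not be ergodic, $-\frac1N\log\nu[x_0\cdots x_{N-1}]$ and $\frac1NS_NJ(x)$ converge almost everywhere to the same invariant function. Choose $h_*$ such that the invariant set $E$ on which this function lies in $[h_*,h_*+\eta]$ has positive measure. Let $G$ be the set of $x\in E\cap X^*$ such that, for all $N\ge N_0$,
\[
\nu[x_0\cdots x_{N-1}]\ge e^{-N(h_*+2\eta)}\quad\text{and}\quad S_NJ(x)\ge N(h_*-\eta).
\]
Take $N_0$ so large that $\nu(G)>\frac23\nu(E)$ and $\sum_{N\ge N_0}4e^{-\eta N}<\frac13\nu(E)$. Then $\nu(G\cap f^{-n}G)>\frac13\nu(E)$ for every $n$.

Let $N_0\le N\le n$. Whether $x$ is $N$-thin depends only on the pair of words $w,w'$ that $x$ shows on $[0,N)$ and $[n,n+N)$. At most $e^{2N(h_*+2\eta)}$ pairs occur for $x\in G\cap f^{-n}G$. For a thin pair, let $T$ be the union of its two intervals. Every $x\in X^*$ showing this pair has $s(f^{n+N}x)=s(x)\in T$. Two applications of \eqref{cond} give
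\[
\nu\big(G\cap[w]\cap f^{-n}(G\cap[w'])\big)\le e^{-2N(h_*-\eta)}\,\nu\{s\in T\}\le4e^{-2N(h_*-\eta)}\rho_N .
\]
Thus the $N$-thin points of $G\cap f^{-n}G$ have measure at most $4e^{6\eta N}\rho_N=4e^{-\eta N}$. Summing over $N$ proves Claim 2.

\smallskip
Let $n$ be large and take $x$ as in Claim 2. For $N=n,n-1,\dots,N_0$ in turn, choose $x^N\in X^*$ that is $N$-related to $x$, with $s(x^N)$ at distance greater than $\rho_N$ from $s(x)$ and, if $N<n$, from $s(x^{N+1})$. Apply Claim 1 to $x,x^N,x^{N+1}$ with $\rho=\rho_{N+1}$. Since $21\eta<\lambda/2$,
\[
|\sigma(x,x^{N_0})-\sigma(x,x^n)|\le C\sqrt n\sum_{N\ge N_0}\theta^{N/2}e^{21\eta N}\le C\sqrt n .
\]
The points $x$ and $x^n$ agree on $[0,2n)$, so $|\sigma(x,x^n)|\le C\theta^n/\rho_n\le C$. On the other hand, \eqref{sqrt} gives $\sigma(x,x^{N_0})\ge n-C\sqrt n/\rho_{N_0}$. As $N_0$ is fixed, these three estimates are incompatible for large $n$.
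\end{proof}

\end{document}
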